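\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\NC}{N\kern-1ptC}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\K}{\mathsf K}
\newcommand{\wo}{\mathsf w_\circ}
\newcommand{\inv}{\mathbf{inv}_c}
\newcommand{\len}{\ell_{\mathcal R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ee}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Cyclic sieving for positive non-crossing partitions]
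{Cyclic sieving for positive $m$-divisible\\ non-crossing partitions: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krattenthaler and Stump established two cyclic sieving phenomena for positive
$m$-divisible non-crossing partitions, one Coxeter type at a time and with
computer assistance. We give a short proof that treats all finite irreducible
Coxeter groups at once. An averaging argument shows that the invariant elements
for the positive and for the ordinary Kreweras map are counted by the same
polynomial. We determine this polynomial by realising the $m$-divisible
non-crossing partitions as the solutions of explicit equations in the orbit
space of the group. The second step also gives a uniform proof, for Coxeter
groups, of the cyclic sieving phenomena conjectured by Armstrong and by Bessis
and Reiner.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
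\tableofcontents

\section{Introduction}

The non-crossing partitions of Kreweras~\cite{Kre} have an analogue for every
finite irreducible Coxeter group~$W$, due to Bessis~\cite{Bes03} and to Brady
and Watt~\cite{BW}. Armstrong~\cite{Arm} extended them to \emph{$m$-divisible
non-crossing partitions}. If $W$ has degrees $d_1\le\dots\le d_n=h$, then there
are
\begin{equation}\label{eq:cat}
  \Cat^{(m)}(W)=\prod_{i=1}^n\frac{mh+d_i}{d_i}
\end{equation}
of these. They carry two cyclic actions, given by the \emph{Kreweras maps}. The
cyclic sieving phenomena for these actions were conjectured by Armstrong
\cite[Conj.~5.4.7]{Arm} and by Bessis and Reiner \cite[Conj.~6.5]{BR}, and
verified case by case by Krattenthaler and M\"uller; see~\cite{KM} and the
references there.

The Kreweras maps do not preserve the subset of \emph{positive} elements.
Building on \cite{Sim,BRT,STW}, Krattenthaler and Stump~\cite{KS} studied two
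\emph{positive Kreweras maps} that do. Their main theorem, recalled as
Theorem~\ref{thm:main} below, says that both satisfy a cyclic sieving
phenomenon. In types $A$, $B$ and~$D$ they translate the maps into
pseudo-rotations of set partitions, classify the invariant partitions, and count
them by Lagrange inversion. In the exceptional types they enumerate reflection
factorisations by computer. We know of no other proof.

\medskip

The purpose of this article is to prove their theorem without distinguishing
types. There are two steps. Both concern elements with an $\rho$-fold symmetry
under a cyclic group of order~$L$, where $L\equiv0\pmod h$ for the ordinary
Kreweras maps and $L\equiv-2\pmod h$ for the positive ones.

In the first step we show that, for fixed~$\rho$, \emph{one polynomial in~$L$
counts the symmetric elements in both settings}; see
Proposition~\ref{prop:ord} and Theorem~\ref{thm:pos}. The two numbers are values
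of a twisted trace on an algebra spanned by the non-crossing partitions, and we
compare them by the averaging device from the proof of Hilbert's Theorem~90.

In the second step we settle the ordinary case; see Theorem~\ref{thm:ord}.
Bessis~\cite{Bes15} identified factorisations of a Coxeter element with points
of the orbit space of~$W$. We show that the points representing $m$-divisible
non-crossing partitions satisfy $n$~equations whose leading terms form a regular
sequence of degrees $mh+d_1,\dots,mh+d_n$. The Kreweras map acts on these points
as a scalar, and cyclic sieving follows.

\medskip

The results that we quote are the formula~\eqref{eq:cat}, the facts on sorting
words in Proposition~\ref{prop:words} that underlie the definition of the
positive maps, and Bessis' bijection in Theorem~\ref{thm:bessis}. None of them
concerns symmetric elements, and no result proved in~\cite{KS} is used. We also
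quote~\cite{GG} for the non-negativity of the coefficients of the sieving
polynomials, which plays no part in the counting. The set partition models
of~\cite{KS}, and their refined results in types $A$ and~$B$, are not treated
here.

Several ingredients have a history. The description of the positive Kreweras map
as a shift comes from \cite{Sim,BRT,STW} and \cite[Sec.~2.4]{KS}. Symmetric
factorisations as in Section~\ref{sec:ord} occur in \cite[Sec.~11]{Bes15}
and~\cite{KM}, and the relation between scalars and rotations of factorisations
is also due to Bessis \cite[Sec.~11]{Bes15}. The closest precursor of our second
step is the work of Douvropoulos~\cite{Dou18}, who used Bessis' theory to prove
cyclic sieving for factorisations of a Coxeter element into \emph{reflections}.
That cyclic sieving for non-crossing partitions should be explained by a
deformed system of parameters is the theme of~\cite{BR,ARR}, and the passage from
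a finite point set to a graded ring is the method of orbit harmonics~\cite{OR}.
The matrix in our equations is built from Saito's discriminant
matrix~\cite{Sai}; up to a scalar, it is multiplication by the Euler field in
Dubrovin's Frobenius structure~\cite{Dub}. What we believe to be new is the
comparison in the first step and the equations in the second.

\medskip

Section~\ref{sec:setup} contains the definitions and the statement of the
theorem. The two steps are carried out in Sections~\ref{sec:comb}
and~\ref{sec:geom}, and the proof is completed in Section~\ref{sec:siev}.
Section~\ref{sec:open} raises two questions. The proofs of two elementary lemmas
are given in Appendix~\ref{app}.

\section{The setup for positive \texorpdfstring{$m$}{m}-divisible non-crossing partitions}
\label{sec:setup}

We recall the objects in Section~\ref{sec:nc} and the maps in
Section~\ref{sec:maps}, and we state the theorem in Section~\ref{sec:thm}.
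Background may be found in \cite{Hum,Arm}.

Throughout, $W$ is a finite irreducible Coxeter group with identity
$\varepsilon$, simple reflections $s_1,\dots,s_n$ (numbered in any order),
reflections~$\mathcal R$ and longest element~$w_\circ$. The Coxeter element
$c=s_1\cdots s_n$ has order $h=d_n$. We have $d_i<h$ for $i<n$, and
$\sum_i(d_i-1)=nh/2$. We write $\kappa(w)=cwc^{-1}$ and
$\psi(w)=w_\circ ww_\circ$.

\subsection{\texorpdfstring{$m$}{m}-divisible non-crossing partitions}
\label{sec:nc}

The \emph{reflection length} $\len(w)$ is the least number of reflections with
product~$w$. It equals the codimension of the fixed space of~$w$. We write
$u\le w$ if $\len(u)+\len(u^{-1}w)=\len(w)$, and we set $\NC=\{w: w\le c\}$ and
\[
  \NC^{(m)}=\big\{(w_0,\dots,w_m):\ w_0\cdots w_m=c,\
  \len(w_0)+\dots+\len(w_m)=n\big\}.
\]
For $m\ge0$ this set has cardinality~\eqref{eq:cat}; see \cite[Prop.~9]{Cha},
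and~\cite{GLTW} for a type-uniform derivation. A tuple is \emph{positive} if
$w_0\cdots w_{m-1}$ lies in no proper standard parabolic subgroup. The positive
tuples form the set $\NC_+^{(m)}$.

Let $\mathsf c$ be the word $s_1\cdots s_n$, and let $\wo$ be the leftmost
reduced word for~$w_\circ$ that is a subword of $\mathsf{ccc}\cdots$. Replacing
each letter~$s$ of~$\wo$ by $usu^{-1}$, where $u$ is the product of the letters
before it, gives a list $\inv$ of all reflections. The last occurrences of
$s_1,\dots,s_n$ in~$\wo$ give a sublist $\inv^R$, and the other letters
give~$\inv^L$. We use the following known facts.

\begin{proposition}\label{prop:words}\leavevmode
\begin{enumerate}
\item Up to commutations of letters, we have $\wo\,\psi(\wo)=\mathsf c^h$ and
$\inv=\inv^L\inv^R$ {\rm(\cite[Sec.~7]{CLS}, \cite{STW})}.
\item Every $w\in\NC$ has exactly one reduced $\mathcal R$-word that is a subword
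of\/~$\inv$ {\rm(\cite{ABW}, \cite[Prop.~4.1.3]{STW})}. Its parts in $\inv^L$ and
in $\inv^R$ define a factorisation $w=w^Lw^R$.
\item A tuple $(w_0,\dots,w_m)\in\NC^{(m)}$ is positive if and only if
$w_m^R=\varepsilon$ {\rm(\cite{BRT}, \cite[Ch.~7]{STW})}.
\end{enumerate}
\end{proposition}

\subsection{The Kreweras maps}
\label{sec:maps}

The \emph{Kreweras map} on $\NC^{(M)}$, $M\ge1$, and the \emph{positive Kreweras
map} on $\NC_+^{(M)}$, $M\ge2$, are
\begin{align*}
  \K(w_0,\dots,w_M)&=(w_0',\ \kappa(w_M),\ w_1,\dots,w_{M-1}),\\
  \K_+(w_0,\dots,w_M)&=(w_0'',\ \kappa(w_{M-1}^Rw_M),\ w_1,\dots,w_{M-2},\ w_{M-1}^L),
\end{align*}
where $w_0'$ and $w_0''$ are the conjugates of~$w_0$ that make the products equal
to~$c$. The second positive Kreweras map acts on $\NC_+^{(m)}$, $m\ge1$, by
\[
  \widetilde\K_+(w_0,\dots,w_m)=(\kappa(w_{m-1}^Rw_m),\ w_0,\dots,w_{m-2},\ w_{m-1}^L).
\]
Prefixing the entry~$\varepsilon$ identifies $\widetilde\K_+$ with the
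restriction of~$\K_+$ to the elements of $\NC_+^{(m+1)}$ that have
$w_0=\varepsilon$.

\subsection{Cyclic sieving}
\label{sec:thm}

Let a finite cyclic group~$C$ act on a finite set~$Y$, and let $P(q)$ be a
polynomial with non-negative integer coefficients. The triple $(Y,P(q),C)$
\emph{exhibits the cyclic sieving phenomenon}~\cite{RSW} if, for every~$\rho$,
each element of~$C$ of order~$\rho$ has $P(\omega_\rho)$ fixed points, where
$\omega_\rho=e^{2\pi\ii/\rho}$. With $[j]_q=(1-q^j)/(1-q)$, put
\[
  \Cat_+^{(m)}(W;q)=\prod_{i=1}^n\frac{[mh+d_i-2]_q}{[d_i]_q}.
\]
For $m\ge1$ this is a polynomial with non-negative integer coefficients
\cite[Thm.~2.11 and Secs.~2.17--2.18]{GG}.

\begin{theorem}[\sc Krattenthaler and Stump {\cite[Sec.~2.5]{KS}}]
\label{thm:main}
Let $m\ge1$. Let $C$ and $\widetilde C$ be cyclic groups of order $(m+1)h-2$
whose generators act as $\K_+$ and as~$\widetilde\K_+$. Then each of
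\[
  \Big(\NC_+^{(m+1)},\ \Cat_+^{(m+1)}(W;q),\ C\Big)
  \quad\text{and}\quad
  \Big(\NC_+^{(m)},\ \Cat_+^{(m)}(W;q),\ \widetilde C\Big)
\]
exhibits the cyclic sieving phenomenon.
\end{theorem}

To prove both assertions together, let the pair $(\cO,\delta)$ be either
$(\NC,0)$ or $(\{c\},h)$. We write $\NC^{(M)}[\cO]$ and $\NC_+^{(M)}[\cO]$ for the
subsets defined by the condition $w_1\cdots w_M\in\cO$, and we set
\[
  P_L(q)=\prod_{i=1}^n\frac{[L-\delta+d_i]_q}{[d_i]_q}.
\]
With $M=m+1$, Theorem~\ref{thm:main} becomes the following statement.
\begin{equation}\label{eq:goal}
\begin{gathered}
  \text{If $M\ge2$ and $\rho$ divides $L=Mh-2$, then}\\
  \text{$\K_+^{L/\rho}$ fixes exactly $P_L(\omega_\rho)$ elements of $\NC_+^{(M)}[\cO]$.}
\end{gathered}
\end{equation}

\section{Invariant elements for the two Kreweras maps}
\label{sec:comb}

In Section~\ref{sec:alg} we attach a polynomial~$Z$ to each~$\rho$. It counts the
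invariant elements for~$\K$, as we see in Section~\ref{sec:ord}. After
realising~$\K_+$ as a shift in Section~\ref{sec:shift}, we show in
Section~\ref{sec:pos} that it also counts those for~$\K_+$.

We fix a positive integer~$\rho$ and integers $y,k,a,b$ with
\[
  y=\gcd(h,\rho)=ah+b\rho,\qquad k=\rho/y.
\]
Since $a(h/y)+bk=1$, any two commuting bijections $\alpha$ and~$F$ satisfy
\begin{equation}\label{eq:basis}
  \langle\alpha,F\rangle=\langle\,\alpha^aF^b,\ \alpha^kF^{-h/y}\,\rangle.
\end{equation}

\subsection{An algebra with a twisted trace}
\label{sec:alg}

Let $A$ be the $\Q$-vector space with basis $\NC$ and product
\[
  u*v=\begin{cases}
    uv,&\text{if $uv\in\NC$ and $\len(uv)=\len(u)+\len(v)$},\\
    0,&\text{otherwise}.
  \end{cases}
\]
However it is bracketed, $u_1*\dots*u_j$ is non-zero exactly when
$(w_0,u_1,\dots,u_j)\in\NC^{(j)}$ for some~$w_0$. Thus $A$ is an associative
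algebra with unit~$\varepsilon$, and $\kappa$ is an automorphism of it. It is
graded by~$\len$, so every element with non-zero constant term is invertible. The
equation $w_0uv=c$ is equivalent to $(u^{-1}w_0u)\,v\,\kappa^{-1}(u)=c$, and
conjugation preserves~$\len$. Hence
\begin{equation}\label{eq:rot}
  u*v\in\cO\quad\Longleftrightarrow\quad v*\kappa^{-1}(u)\in\cO
  \qquad\text{for }u,v\in\NC\cup\{0\}.
\end{equation}

The set $\NC_\rho=\{w\in\NC:\kappa^{h/y}(w)=w\}$ spans a subalgebra~$A_\rho$, on
which the automorphism $\sigma=\kappa^{-b}$ satisfies $\sigma^k=\kappa^{-1}$. We
define an element $z\in A_\rho$ and a linear form $\tr$ on~$A_\rho$ by
\[
  z=\sum_{w\in\NC_\rho}w,\qquad
  \tr(u)=\begin{cases}
    1,&\text{if }u*\sigma(u)*\dots*\sigma^{k-1}(u)\in\cO,\\
    0,&\text{otherwise},
  \end{cases}\qquad(u\in\NC_\rho).
\]

\begin{lemma}\label{lem:trace}
The element $z$ is central in $A_\rho$ and fixed by~$\sigma$. For all
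$u,v\in A_\rho$ we have $\tr(u*v)=\tr(v*\sigma(u))$.
\end{lemma}

\begin{proof}
Let $u,v\in\NC_\rho$. Both $u*z$ and $z*u$ are the sum of all $w\in\NC_\rho$ with
$w\ge u$, and $\sigma$ permutes~$\NC_\rho$. Put
$g=v*\sigma(u*v)*\dots*\sigma^{k-1}(u*v)$. Then $\tr(u*v)$ records whether
$u*g\in\cO$, and $\tr(v*\sigma(u))$ records whether $g*\sigma^k(u)\in\cO$. These
conditions are equivalent by~\eqref{eq:rot}.
\end{proof}

As $(z-\varepsilon)^{n+1}=0$, the powers
$z^t=\sum_{j=0}^n\binom tj(z-\varepsilon)^j$ are defined for all $t\in\Q$ and
satisfy $z^t*z^{t'}=z^{t+t'}$. The function
\[
  Z(t)=\tr(z^t)
\]
is a polynomial in~$t$.

\subsection{Enumeration of invariant elements for the ordinary map}
\label{sec:ord}

\begin{proposition}\label{prop:ord}
Let $M$ be a positive multiple of~$\rho$, and let $L=Mh$. Then $\K^{L/\rho}$
fixes exactly $Z\big(\frac L{kh}\big)$ elements of $\NC^{(M)}[\cO]$.
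\end{proposition}

\begin{proof}
Extend $(u_1,\dots,u_M)=(w_1,\dots,w_M)$ to a sequence $(u_j)_{j\in\Z}$ by the
rule $u_{j+M}=\kappa^{-1}(u_j)$. Then $\K$ shifts the sequence by one place, and
invariance under $\K^{L/\rho}$ means that $u_{j+L/\rho}=u_j$.
By~\eqref{eq:basis}, these two rules together are equivalent to
\[
  u_{j+M/k}=\sigma(u_j)\quad\text{and}\quad u_j=\kappa^{h/y}(u_j)
  \qquad\text{for all }j.
\]
So the invariant elements correspond to the choices of
$u_1,\dots,u_{M/k}\in\NC_\rho$ with $\tr(u_1*\dots*u_{M/k})=1$. There are
$\tr(z^{M/k})$ of these.
\end{proof}

\subsection{Combinatorial realisation of the positive Kreweras map}
\label{sec:shift}

Let $\cP$ be the set of letters of the bi-infinite word $\cdots B_0B_1B_2\cdots$
whose \emph{block} $B_j$ is $\wo$ for odd~$j$ and $\psi(\wo)$ for even~$j$. By
Proposition~\ref{prop:words}(1), commutations within each pair $B_{2j-1}B_{2j}$
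turn this word into $\cdots\mathsf{ccc}\cdots$. We need the following structure
on~$\cP$.

\smallskip
{\sc Order and labels.} The partial order on~$\cP$ is generated by $p\prec p'$
whenever $p$ stands to the left of~$p'$ and their simple reflections are equal or
do not commute. An occurrence of~$s$ has the \emph{label} $usu^{-1}$, where $u$
is the product of the letters before it in its pair of blocks. The labels of
every block spell~$\inv$. Commutations change neither the order nor the labels,
and incomparable letters, which can be made adjacent, have commuting labels. For
finite $S\subset\cP$ we may therefore define $\pi(S)\in\NC\cup\{0\}$ as the
$*$-product of the labels of~$S$, taken along any linear extension of~$\prec$.

\smallskip
{\sc Automorphisms.} Let $\Sigma$ move each letter to the same place in the next
block, and let $T$ move it to the next occurrence of the same simple reflection.
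These are commuting automorphisms of $(\cP,\prec)$, and $\Sigma$ preserves
labels. The word $\cdots\mathsf{ccc}\cdots$ shows that $\Sigma^2=T^h$ and that
$T$ acts on labels by~$\kappa$.

\smallskip
{\sc Heights.} Since the Coxeter diagram is a tree, there are integers
$\nu_1,\dots,\nu_n$ with $\nu_j=\nu_i+1$ whenever $i<j$ and $s_is_j\ne s_js_i$.
The letter $s_i$ in the $j$-th copy of~$\mathsf c$ has \emph{height} $\nu_i+2j$.
The occurrences of two non-commuting simple reflections form an alternating chain
along which the height grows in steps of~$1$. Thus the height increases strictly
along~$\prec$, and $T$ raises it by~$2$. The map~$\Sigma$ permutes these chains
and the diagram is connected, so $\Sigma$ raises all heights by the same amount.
This amount is~$h$, because $\Sigma^2=T^h$. We write $H_j$ for the finite set of
letters of heights $1,\dots,j$.

\medskip

Now let $M\ge2$ and $L=Mh-2$, and put
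\[
  F=\Sigma^MT^{-1}.
\]
This automorphism raises heights by~$L$ and acts on labels by~$\kappa^{-1}$.
Write $B_j^L$ and $B_j^R$ for the parts of~$B_j$ labelled by $\inv^L$
and~$\inv^R$. By the definition of~$\inv^R$,
\begin{equation}\label{eq:FB}
  F(B_j)=B_{j+M-1}^R\cup B_{j+M}^L .
\end{equation}
Hence $D=B_1\cup\dots\cup B_{M-1}\cup B_M^L$ is a fundamental domain for~$F$, as
is~$H_L$. The next lemma allows us to pass from blocks to heights.

\begin{lemma}\label{lem:window}\leavevmode
\begin{enumerate}
\item For every $w\in\NC$ there is exactly one $S\subseteq H_h$ with $\pi(S)=w$.
\item If $S\subseteq\cP$ is $F$-invariant, then $\pi(S\cap D)\in\cO$ if and only
if $\pi(S\cap H_L)\in\cO$.
\end{enumerate}
\end{lemma}

This is proved in Appendix~\ref{app:window}.

\begin{proposition}\label{prop:shift}
There is a bijection between $\NC_+^{(M)}[\cO]$ and the $F$-invariant sets
$S\subseteq\cP$ with $\pi(S\cap H_L)\in\cO$, under which $\K_+$
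becomes~$\Sigma$. In particular, $\K_+^L$ is the identity.
\end{proposition}

\begin{proof}
An $F$-invariant set~$S$ is determined by $S\cap D$, which may be any subset
of~$D$. Put $w_j=\pi(S\cap D\cap B_j)$ for $1\le j\le M$. By
Proposition~\ref{prop:words}(2) and~(3), this gives a bijection from the sets
with $\pi(S\cap D)\in\cO$ onto $\NC_+^{(M)}[\cO]$. By
Lemma~\ref{lem:window}(2), these are the sets in the statement.

Equation~\eqref{eq:FB} gives $\pi(S\cap B_0)=\kappa(w_{M-1}^R*w_M)$. The entries
attached to $\Sigma(S)$ are therefore
$\kappa(w_{M-1}^Rw_M),w_1,\dots,w_{M-2},w_{M-1}^L$, and their $*$-product lies
in~$\cO$ by~\eqref{eq:rot}. So $\Sigma$ acts as~$\K_+$. Finally,
$\Sigma^L=\Sigma^{Mh}T^{-h}=F^h$.
\end{proof}

\subsection{Enumeration of invariant elements for the positive map}
\label{sec:pos}

\begin{theorem}\label{thm:pos}
Let $M\ge2$, and suppose that $\rho$ divides $L=Mh-2$. Then $\K_+^{L/\rho}$ fixes
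exactly $Z\big(\frac L{kh}\big)$ elements of $\NC_+^{(M)}[\cO]$.
\end{theorem}

\begin{proof}
We count the sets~$S$ in Proposition~\ref{prop:shift} that are invariant under
$\alpha=\Sigma^{L/\rho}$. By~\eqref{eq:basis}, invariance under $\alpha$ and~$F$
is the same as invariance under
\[
  G=\alpha^aF^b\qquad\text{and}\qquad\Psi=\alpha^kF^{-h/y}.
\]
Here $G$ raises heights by $l=L/k$ and acts on labels by~$\sigma$, while $\Psi$
preserves heights and acts on labels by~$\kappa^{h/y}$. Thus $S$ is the union of
the $G$-translates of a $\Psi$-invariant set $S_0\subseteq H_l$. The element
$u=\pi(S_0)$ lies in $\NC_\rho\cup\{0\}$, and
$\pi(S\cap H_L)=u*\sigma(u)*\dots*\sigma^{k-1}(u)$. The number we seek is
therefore $\tr(E_l)$, where
\[
  E_j=\sum_{S_0\subseteq H_j,\ \Psi(S_0)=S_0}\pi(S_0)\ \in A_\rho\qquad(j\ge0).
\]

By the uniqueness in Lemma~\ref{lem:window}(1), the subset of~$H_h$ with
product~$w$ is $\Psi$-invariant if and only if $w\in\NC_\rho$. Hence $E_h=z$. The
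decompositions $H_{h+j}=H_h\sqcup\Sigma(H_j)$ and $H_{l+j}=H_l\sqcup G(H_j)$ now
give
\[
  E_{h+j}=z*E_j\qquad\text{and}\qquad E_{l+j}=E_l*\sigma(E_j).
\]
By the first relation, $z^{-j/h}*E_j$ depends only on $j$ modulo~$h$. We sum over
one period and put
\[
  Q=\sum_{j=0}^{h-1}z^{-j/h}*E_j .
\]
This element has constant term~$h$, so it is invertible. Since $z$ is central and
fixed by~$\sigma$, the second relation gives
\[
  E_l*\sigma(Q)=\sum_{j=0}^{h-1}z^{-j/h}*E_{l+j}=Q*z^{l/h}.
\]
By Lemma~\ref{lem:trace}, we conclude that
\[
  \tr(E_l)=\tr\big(Q*z^{l/h}*\sigma(Q)^{-1}\big)
  =\tr\big(z^{l/h}*\sigma(Q)^{-1}*\sigma(Q)\big)=Z(l/h).\qedhere
\]
\end{proof}

\begin{example}[\sc Type $A_2$]
Let $c=(12)(23)$, $\cO=\NC$ and $\rho=2$. Then $h=3$ and $k=2$, and the choice
$a=1$, $b=-1$ gives $\sigma=\kappa$. Each of the three reflections~$r$ satisfies
$r\kappa(r)=c$, so $Z(t)=1+3t$. Thus $\K^3$ fixes $Z(1)=4$ of the twelve elements
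of $\NC^{(2)}$, and $\K_+^2$ fixes $Z(2/3)=3$ of the seven elements
of~$\NC_+^{(2)}$.
\end{example}

\section{Non-crossing partitions in the orbit space}
\label{sec:geom}

It remains to determine~$Z$. In Sections~\ref{sec:points} and~\ref{sec:scalar} we
realise $\NC^{(M)}$ as a finite subset of~$\C^n$ on which $\K$ acts as a scalar.
We find equations for this subset in Section~\ref{sec:eq}, and we deduce the
cyclic sieving phenomena in Section~\ref{sec:siev}.

\subsection{Geometric realisation of the non-crossing partitions}
\label{sec:points}

Let $V$ be the complexified reflection representation, with its invariant
bilinear form, and let $f_1,\dots,f_n$ be basic invariants of degrees
$d_1,\dots,d_n$. The map $f=(f_1,\dots,f_n)$ identifies $V/W$ with~$\C^n$. We
give the coordinate $x_i$ degree~$d_i$ and write
$\xi\cdot x=(\xi^{d_1}x_1,\dots,\xi^{d_n}x_n)$, so that
$f(\xi v)=\xi\cdot f(v)$. Let $\ee=(0,\dots,0,1)$, regarded as a column vector.

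We define a polynomial matrix~$\Gamma$ and a polynomial~$\Delta$ on~$\C^n$ by
\[
  \Gamma_{ij}\circ f=\langle\nabla f_i,\nabla f_j\rangle,\qquad \Delta=\det\Gamma.
\]
Then $\Delta\circ f=\Jac^2$, where $\Jac$ is the Jacobian of~$f$ in orthonormal
coordinates. The zero set of $\Jac$ is the union of the reflecting hyperplanes,
and every anti-invariant polynomial is $\Jac$ times an invariant
\cite[Sec.~3.13]{Hum}. Over $\{\Delta\ne0\}$, the map $f$ is a covering with
group~$W$. The element~$c$ has an eigenvector~$v_\circ$ with eigenvalue
$e^{2\pi\ii/h}$ that lies on no reflecting hyperplane \cite[Sec.~3.19]{Hum}. For
$i<n$ we have $f_i(v_\circ)=0$, because $d_i<h$. We scale $v_\circ$ so that
$f(v_\circ)=\ee$.

Let $\phi$ be the local inverse of~$f$ with $\phi(\ee)=v_\circ$. For $x\in\C^n$
and large~$|\tau|$, put $v_x(\tau)=\tau\,\phi(\ee+\tau^{-1}\cdot x)$. Then
\begin{equation}\label{eq:lift}
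  f(v_x(\tau))=x+\tau^h\ee\qquad\text{and}\qquad
  v_{\xi\cdot x}(\xi\tau)=\xi\,v_x(\tau).
\end{equation}
By the covering property, $v_x$ and~\eqref{eq:lift} extend to all~$\tau$ for which
$|\tau|^h$ exceeds the moduli of the roots of $t\mapsto\Delta(x+t\ee)$.

For a finite set $\Lambda\subset\C$, let
\[
  X_\Lambda=\{x\in\C^n:\ \Delta(x+t\ee)\ne0\text{ for all }t\notin\Lambda\}.
\]
Choose a real number $R$ such that $\Lambda$ lies inside the circle $|t|=R$. If
$x\in X_\Lambda$ and $\gamma$ is a loop in $\C\setminus\Lambda$ based at~$R$, then
$x+\gamma\ee$ lifts to a path from $v_x(R^{1/h})$ to
$\mu_x(\gamma)\,v_x(R^{1/h})$, for a unique $\mu_x(\gamma)\in W$. With loops
composed from left to right, the \emph{monodromy} $\mu_x$ is a homomorphism. It
sends the counter-clockwise circle~$\gamma_\infty$ of radius~$R$ to~$c$.

A \emph{distinguished system} for~$\Lambda$ arises from simple paths in the disc
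that join~$R$ to the points of~$\Lambda$ and meet only at~$R$. Each path gives a
loop that encircles its end point counter-clockwise. These loops are taken up to
homotopy and ordered so that their product is~$\gamma_\infty$.

\begin{theorem}[\sc Bessis {\cite[Thm.~7.20]{Bes15}}]\label{thm:bessis}
Let $|\Lambda|=m+1$. Evaluating $\mu_x$ on a distinguished system gives a
bijection $X_\Lambda\to\NC^{(m)}$. The monodromy around $\lambda\in\Lambda$ has
reflection length equal to the multiplicity of~$\lambda$ as a root of
$\Delta(x+t\ee)$.
\end{theorem}

This is the trivialisation theorem for the Lyashko--Looijenga map;
see~\cite{Dou} for an exposition. Bessis omits trivial factors, centres the roots
by a translation along~$\ee$, and uses one particular distinguished system. Any
other system is obtained by Hurwitz moves, which permute~$\NC^{(m)}$. For Coxeter
groups the theorem has a case-free proof; see \cite{CD} and \cite[Sec.~1]{Dou}.

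\subsection{Geometric realisation of the Kreweras map}
\label{sec:scalar}

\begin{proposition}\label{prop:scalar}
Let $M\ge1$ and $\xi=e^{-2\pi\ii/(Mh)}$. Let $\Lambda$ be the set of roots of
$t(t^M+1)$ if $\cO=\NC$, and of\/ $t^M+1$ if $\cO=\{c\}$. There is a bijection
$X_\Lambda\to\NC^{(M)}[\cO]$ under which $x\mapsto\xi\cdot x$ becomes~$\K$.
\end{proposition}

\begin{proof}
Let $\cO=\NC$. Replacing $x$ by $\xi\cdot x$ multiplies the roots of
$\Delta(x+t\ee)$ by~$\xi^h$, so it preserves~$X_\Lambda$. Let $\gamma_*$ be the
loop around~$0$ given by the segment $[0,R]$. For $j\in\Z$, let $\gamma_j$ be the
loop given by the path that runs clockwise along $|t|=R$ through the angle
$(2j-1)\pi/M$ and then radially to the unit circle. Then
$(\gamma_*,\gamma_1,\dots,\gamma_M)$ is a distinguished system, and we take the
bijection $x\mapsto(w_0,\dots,w_M)$ that it defines. Since
$\gamma_0=\gamma_\infty\gamma_M\gamma_\infty^{-1}$, we have
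$\mu_x(\gamma_0)=\kappa(w_M)$.

Let $\beta$ be the clockwise arc of angle $2\pi/M$ from $R$ to~$\xi^hR$, so that
$\gamma_{j+1}=\beta\,(\xi^h\gamma_j)\,\beta^{-1}$. For the point $\xi\cdot x$, the
lift of~$\beta$ ends at $v_{\xi\cdot x}(\xi R^{1/h})=\xi\,v_x(R^{1/h})$,
by~\eqref{eq:lift}. From there, the lift of $\xi^h\gamma_j$ is $\xi$ times the
lift of~$\gamma_j$ for the point~$x$. As scalars commute with~$W$, we obtain
$\mu_{\xi\cdot x}(\gamma_{j+1})=\mu_x(\gamma_j)$. The cases $j=0,\dots,M-1$ say
that $\xi\cdot x$ corresponds to $\K(w_0,\dots,w_M)$.

The assertion for $\cO=\{c\}$ follows by restriction, because $w_0=\varepsilon$
if and only if $0$ is not a root of $\Delta(x+t\ee)$.
\end{proof}

\subsection{Equations for the non-crossing partitions}
\label{sec:eq}

The entry $\Gamma_{ij}$ is homogeneous of degree $d_i+d_j-2<2h$, so it is at most
linear in~$x_n$. Thus
\[
  \Gamma(x+t\ee)=\Gamma(x)+t\,\eta(x),\qquad\text{where }\eta=\partial\Gamma/\partial x_n.
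\]
The determinant of~$\eta$ has degree $2\sum_i(d_i-1)-nh=0$. It is a non-zero
constant, since $\eta(0)=\Gamma(\ee)$ and $\Delta(\ee)=\Jac(v_\circ)^2\ne0$. Hence
\[
  U=-\Gamma\eta^{-1}
\]
is a polynomial matrix, $U_{ij}$ is homogeneous of degree $h+d_i-d_j$, and
\begin{equation}\label{eq:U}
  \Gamma(x+t\ee)=(t-U(x))\,\eta(x).
\end{equation}
So the eigenvalues of $U(x)$ are the roots of $\Delta(x+t\ee)$, with the same
multiplicities.

\begin{lemma}\label{lem:U}\leavevmode
\begin{enumerate}
\item The matrix $U(x)$ is diagonalisable for every $x\in\C^n$.
\item If $U(x)^j\ee=0$ for some $j\ge1$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lambda$ be an eigenvalue of algebraic multiplicity~$r$. By
Theorem~\ref{thm:bessis}, the monodromy~$w$ around~$\lambda$ has a fixed space of
dimension $n-r$. The lift of the path leading to~$\lambda$ ends at a point~$v$
that satisfies $f(v)=x+\lambda\ee$ and is fixed by~$w$. Then $w$ also fixes all
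the gradients $\nabla f_i(v)$. Their Gram matrix $\Gamma(x+\lambda\ee)$ therefore
has rank at most $n-r$, and by~\eqref{eq:U} so has $\lambda-U(x)$.

(2) The $i$-th entry of the row vector $d\Delta\cdot\Gamma$ pulls back to
$2\Jac\cdot\langle\nabla\Jac,\nabla f_i\rangle$ on~$V$. The last factor is
anti-invariant, so it is $\Jac$ times an invariant. Hence
$d\Delta\cdot\Gamma=\Delta\,g$ for a polynomial row vector~$g$.
With~\eqref{eq:U}, this gives
\[
  \frac d{dt}\log\Delta(x+t\ee)=g(x+t\ee)\,\eta(x)^{-1}\,(t-U(x))^{-1}\ee .
\]
If $U(x)^j\ee=0$, then $(t-U(x))^{-1}\ee=\sum_{i=0}^{j-1}t^{-i-1}U(x)^i\ee$, so
the right-hand side has no pole outside $t=0$. Thus $x\in X_{\{0\}}$. This set
contains~$0$, and it has only one element by Theorem~\ref{thm:bessis}.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $|\Lambda|=m+1$, and let $\xi$ be a root of unity with $\xi^h\Lambda=\Lambda$.
Then $\prod_{i=1}^n[mh+d_i]_q/[d_i]_q$ is a polynomial, and its value at $q=\xi$
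is the number of $x\in X_\Lambda$ with $\xi\cdot x=x$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:U}(1), every $x\in X_\Lambda$ satisfies the $n$ equations
\begin{equation}\label{eq:system}
  \prod_{\lambda\in\Lambda}\big(U(x)-\lambda\big)\ \ee=0 .
\end{equation}
The $i$-th of them equates $\theta_i=(U^{m+1}\ee)_i$, which is homogeneous of
degree $mh+d_i$, with a polynomial of lower degree. By Lemma~\ref{lem:U}(2), the
only common zero of $\theta_1,\dots,\theta_n$ is the origin. So they form a
regular sequence, and the product in the statement is the Hilbert series of the
finite-dimensional algebra $\C[x_1,\dots,x_n]/(\theta_1,\dots,\theta_n)$.

Choose monomials that form a basis of this algebra. By~\eqref{eq:system} and
induction on the degree, every polynomial agrees on~$X_\Lambda$ with a linear
combination of them. So they span the space of functions on~$X_\Lambda$. Their
number is $\Cat^{(m)}(W)$, which equals $|X_\Lambda|$ by~\eqref{eq:cat} and
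Theorem~\ref{thm:bessis}. They are therefore a basis of that space. The
substitution $x\mapsto\xi\cdot x$ multiplies a monomial of degree~$d$
by~$\xi^d$. Its trace, which is the number of fixed points, is thus the value of
the Hilbert series at~$\xi$.
\end{proof}

\begin{example}[\sc Type $A_2$]
For $f_1=v_1^2+v_2^2$ and $f_2=v_1^3-3v_1v_2^2$ we find
\[
  \Gamma=\begin{pmatrix}4x_1&6x_2\\6x_2&9x_1^2\end{pmatrix},\qquad
  U=-\begin{pmatrix}x_2&\frac23x_1\\[2pt]\frac32x_1^2&x_2\end{pmatrix}.
\]
If $\Lambda=\{\pm\ii\}$, then \eqref{eq:system} reads $x_1x_2=0$ and
$x_1^3+x_2^2=-1$. Under the sixth roots of unity, the five solutions form orbits
of sizes $3$ and~$2$. These are the orbits of the Kreweras complement on~$\NC$.
\end{example}

\subsection{Cyclic sieving}
\label{sec:siev}

We first obtain the phenomena conjectured by Armstrong ($\cO=\NC$) and by Bessis
and Reiner ($\cO=\{c\}$).

\begin{theorem}\label{thm:ord}
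Let $M\ge1$, and suppose that $\rho$ divides $L=Mh$. Then $P_L(q)$ is a
polynomial, and $\K^{L/\rho}$ fixes exactly $P_L(\omega_\rho)$ elements of
$\NC^{(M)}[\cO]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:scalar}, these elements correspond to the points
of~$X_\Lambda$ fixed by~$\omega_\rho^{-1}$, or equivalently by~$\omega_\rho$.
Since $(|\Lambda|-1)h=L-\delta$, Proposition~\ref{prop:fixed} gives the result.
\end{proof}

We never need the values $P_L(\omega_\rho)$ explicitly. The following property,
proved in Appendix~\ref{app:eval}, is enough.

\begin{lemma}\label{lem:eval}
For fixed~$\rho$, the value $P_L(\omega_\rho)$ is a polynomial function of~$L$, as
$L$ ranges over the multiples of~$\rho$ with $L\ge h$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix~$\rho$. By Proposition~\ref{prop:ord} and Theorem~\ref{thm:ord}, the equation
\[
  Z\Big(\frac L{kh}\Big)=P_L(\omega_\rho)
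\]
holds for all positive multiples $L$ of~$\rho h$. By Lemma~\ref{lem:eval}, it then
holds for all multiples $L\ge h$ of~$\rho$. In particular, it holds for $L=Mh-2$
whenever $M\ge2$ and $\rho\mid L$. In that case, by Theorem~\ref{thm:pos}, the
left-hand side is the number of elements of $\NC_+^{(M)}[\cO]$ fixed
by~$\K_+^{L/\rho}$. This is~\eqref{eq:goal}.
\end{proof}

\section{Open problems}
\label{sec:open}

Section~\ref{sec:comb} uses nothing about the set $\cO\subseteq\NC$
except~\eqref{eq:rot}. This property also holds for the set of $w\in\NC$ such
that $cw^{-1}$ lies in a given conjugacy class. So the comparison of the two
Kreweras maps remains valid when the conjugacy class of~$w_0$ is prescribed,
which is relevant to the problem on block structure in \cite[Sec.~7.2]{KS}.

\begin{openproblem}
Refine Proposition~\ref{prop:fixed}, uniformly, by the conjugacy class of the
monodromy around $0\in\Lambda$.
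\end{openproblem}

Our proof reaches the positive case by interpolation. A direct explanation would
also be of interest.

\begin{openproblem}
Find an analogue of~\eqref{eq:system}, of degrees $Mh+d_i-2$, whose solutions
correspond naturally to $\NC_+^{(M)}$ and on which $\K_+$ acts as a scalar.
\end{openproblem}

\appendix

\section{Proofs: Two auxiliary lemmas}
\label{app}

\subsection{Changing the fundamental domain: Proof of Lemma~\ref{lem:window}}
\label{app:window}

Let $\Phi=\Sigma$ for part~(1) and $\Phi=F$ for part~(2). If an order ideal~$I'$
of~$\cP$ satisfies $I'\subseteq\Phi I'$, we call $\Phi I'\setminus I'$ its
\emph{window}. Let $I=\bigcup_{j\le0}B_j$, and let $J$ be the set of letters of
height at most~$0$. Their windows are $B_1$ and $H_h$ if $\Phi=\Sigma$, and $D$
and $H_L$ if $\Phi=F$.

The ideal $I\cup\Phi^jJ$ equals~$I$ for all sufficiently small~$j$, and $\Phi^jJ$
for all sufficiently large~$j$. We pass from $I$ to~$J$ by going up through the
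ideals $I\cup\Phi^jJ$ and then down through the ideals~$\Phi^jJ$. Any two
consecutive ideals in this finite sequence can be named $I'$ and~$I''$ so that
$I'\subseteq I''\subseteq\Phi I'$. With $D_1=I''\setminus I'$ and
$D_2=\Phi I'\setminus I''$, their windows are
\[
  D_1\sqcup D_2\qquad\text{and}\qquad D_2\sqcup\Phi(D_1).
\]
In each of these finite sets, no letter of the second part precedes a letter of
the first in the order~$\prec$.

(1) Put $g_i=\sum_{S\subseteq D_i}\pi(S)$, an invertible element of~$A$. The sums
of $\pi(S)$ over all subsets of the two windows are $g_1*g_2$ and $g_2*g_1$, so
they are conjugate. For the window~$B_1$ the sum is $\sum_{w\in\NC}w$, by
Proposition~\ref{prop:words}(2). This element is central in~$A$, by
Lemma~\ref{lem:trace} with $\rho=1$. Hence the sum for~$H_h$ is the same, which is
the assertion.

(2) Put $u=\pi(S\cap D_1)$ and $v=\pi(S\cap D_2)$. The intersections of~$S$ with
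the two windows have products $u*v$ and $v*\kappa^{-1}(u)$. By~\eqref{eq:rot},
either both lie in~$\cO$ or neither does. \qed

\subsection{Evaluations at roots of unity: Proof of Lemma~\ref{lem:eval}}
\label{app:eval}

Let $q\to\omega_\rho$. If $\rho\nmid j$, then $1-q^j$ has a non-zero limit that
depends only on $j$ modulo~$\rho$. If $\rho\mid j$, then
$(1-q^j)/(1-q^\rho)\to j/\rho$. Consequently there are an integer~$N$ and a
constant $C_0\ne0$ such that, for all multiples $L\ge h$ of~$\rho$,
\[
  \lim_{q\to\omega_\rho}\frac{P_L(q)}{(1-q^\rho)^N}
  =C_0\prod_{i:\ \rho\mid d_i-\delta}(L-\delta+d_i)\ne0 .
\]
Since $P_{\rho h}(q)$ is a polynomial by Theorem~\ref{thm:ord}, we have $N\ge0$.
If $N>0$, then $P_L(\omega_\rho)=0$ for all these~$L$. If $N=0$, then
$P_L(\omega_\rho)$ is the displayed polynomial in~$L$. \qed

\end{document}
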